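# A short proof of the Weyl law on Ricci shrinkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yan proved that the weighted Laplacian of every complete gradient Ricci shrinker satisfies the classical Weyl law. That proof uses curvature estimates which rest on Bamler's structure theory for Ricci flows. We give a short proof that uses no Ricci flow and no estimate for the curvature tensor or the injectivity radius. The main tools are the entropy of the heat kernel, Bochner's formula and the area formula.

## 1. Introduction

Let $(M^n,g,f)$ be a complete connected gradient Ricci shrinker, normalized by
$$\operatorname{Ric}+\nabla^2f=\tfrac12g,\qquad R+|\nabla f|^2=f .$$
Let $dv$ be the volume measure, $d\mu=e^{-f}dv$, and $L=\Delta-\langle\nabla f,\nabla\cdot\rangle$, where $\Delta=\operatorname{div}\nabla$. Let $N(\lambda)$ be the number of eigenvalues of $-L$ on $L^2(\mu)$ that are less than $\lambda$, counted with multiplicity. Let $\omega_n$ be the volume of the Euclidean unit ball.

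**Theorem.** *The spectrum of $L$ is discrete. For both $\theta=1$ and $\theta=0$,*
$$N(\lambda)\sim(2\pi)^{-n}\omega_n\int_M\Big(\lambda-\frac{f+\theta R-n}{4}\Big)_+^{n/2}dv\qquad(\lambda\to\infty).$$

**Previous results.** Discreteness is due to Hein–Naber [HN] and Cheng–Zhou [ChZ]. Under bounded geometry the Weyl law follows from Dai–Yan [DY], and Braverman–Dai–Yan [BDY] give a more general criterion. He [He] bounded the eigenvalues of a general shrinker in terms of its volume growth.

The theorem itself is due to Yan [Y, Theorem 1.1 and Corollary 1.3], whose proof is the only one I know of. That proof first shows that the curvature radius is much larger than $\lambda^{-1/2}$ on most of $\{f<\lambda\}$. This step uses the integral curvature-radius estimates of Li–Wang [LW2], which rest on Bamler's compactness and structure theory [B2, B3]. It needs separate arguments for $n\le6$ and $n\ge7$. The Weyl law is then deduced using injectivity radius estimates, Gaussian bounds, a parametrix, Agmon estimates and, for $n\le2$, the classification of shrinkers.

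**What is new.** The contribution of this paper is the proof. It uses none of the tools just listed and treats all dimensions at once. It has three steps.

1. The entropy $H$ of the heat kernel is bounded, and $(\partial_t-L)H=D/2t$, where $D\ge0$ is a deficit of Fisher information. Since $\int_0^1dt/t$ diverges, $D$ is small on average at a suitable time (§3).
2. Where $D$ is small, the heat equation has $n$ almost linear solutions. The area formula for the resulting map to $\mathbb R^n$ bounds the heat kernel above by a Gaussian, with the sharp constant. The inequality $H\ge0$ then forces asymptotic equality (§4).
3. Integration gives the heat trace, and Karamata's argument gives $N(\lambda)$ (§5).

We import only the following facts about shrinkers.

* $R\ge0$ (Chen [C]).
* For fixed $o\in M$, one has $f\ge\frac14(d(o,\cdot)-C)_+^2$, and $\operatorname{Vol}B(o,r)\le Cr^n$ for $r\ge1$ (Cao–Zhou [CZ]).

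Everything else is textbook analysis or is proved below. In particular, the known a priori bounds that we need are reproved in §6.

**Credit for ideas.** The idea that regularity at most points suffices, and the use of the average bound for $R$, come from [Y]. The equation for $H$ and the sign of $D$ are due to Bamler for Ricci flows [B1, Proposition 4.2 and Theorem 5.9]; see also [LW2, Ge]. Chow–Koirala [CK] construct splitting maps from a small Fisher deficit on closed Ricci flows, and relate this deficit to the Nash entropy. Step 1 of §4 is a version of their construction. The integration by parts in Step 2 is standard in Malliavin calculus (see [BC]). Here it plays the role of Colding's volume convergence theorem [Co].

## 2. Preliminaries

Constants $C$ may depend on the shrinker. The normalization and $R\ge0$ give
$$0\le R\le f,\qquad |\nabla f|^2=f-R,\qquad Lf=\tfrac n2-f,$$
and hence
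$$Le^{\beta f}=\beta\big(\tfrac n2-(1-\beta)f-\beta R\big)e^{\beta f}.\tag{1}$$

Fix a smooth nonincreasing function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $r\ge1$ the cutoffs $\chi_r=\chi(f/r)^2$ have compact support and equal $1$ on $\{f\le r\}$. They satisfy $|\nabla\chi_r|^2\le C\chi_r/r$ and $|L\chi_r|\le C$. In particular, $\int L\phi\,d\mu=0$ whenever $\phi$ is smooth and $\phi,L\phi\in L^1(\mu)$.

**Volume.** For $a>0$ put
$$\Theta(a)=\int_Me^{-af}dv<\infty,\qquad dm_a=\Theta(a)^{-1}e^{-af}dv .$$
Integrating (1) against $\mu$, with $\beta=1-a$, gives
$$\int\big(af+(1-a)R\big)\,dm_a=\tfrac n2\qquad(0<a<1).\tag{2}$$
Thus $-a\Theta'(a)\le\frac n2\Theta(a)$, and so
$$\Theta(a')\le\Theta(a)\le(a'/a)^{n/2}\,\Theta(a')\qquad(0<a\le a'<1).\tag{3}$$

**The heat semigroup.** See [Gr] for the basic theory. The semigroup $P_t=e^{tL}$ has a smooth positive symmetric kernel $p_t$ with respect to $\mu$. Since $1$ and $f-\frac n2$ are $L^2$ eigenfunctions, $P_t1=1$ and $P_t(f-\frac n2)=e^{-t}(f-\frac n2)$. Put
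$$K_t(x,y)=p_t(x,y)e^{-f(y)},\qquad d\nu_{x,t}=K_t(x,\cdot)\,dv .$$
Then $\nu_{x,t}$ is a probability measure. When $x$ is understood, we write $E_t\phi=\int\phi\,d\nu_{x,t}=P_t\phi(x)$, with $E_0\phi=\phi(x)$. Symmetry and the semigroup law give
$$K_t(y,x)=K_t(x,y)\,e^{f(y)-f(x)},\qquad K_{2t}(x,x)=E_t\big[K_t(\cdot,x)\big].\tag{4}$$
By the spectral theorem, $K_t(x,x)$ is nonincreasing in $t$.

Every nonnegative supersolution $\phi_t$ of the heat equation dominates $P_t\phi_0$. By (1), $\exp(nt/2+\beta_tf)$ is a supersolution if $\beta_t=1$, or if $\beta_t=\frac12-\frac t5$ and $t\le1$. Therefore
$$P_te^f\le e^{nt/2}e^f\quad(t>0),\qquad P_te^{f/2}\le e^{nt/2}e^{f/2-tf/5}\quad(0<t\le1).\tag{5}$$

Since $M$ is complete and $\operatorname{Ric}+\nabla^2f\ge0$, we have the Bakry–Émery gradient bound $|\nabla P_th|\le P_t|\nabla h|$ for $h\in C_c^\infty(M)$ [BGL, §3.2]. By density it holds for all $h\in W^{1,2}(\mu)$.

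**Lemma 1.** *Fix $x\in M$, $T>0$ and $h\in C_c^\infty(M)+\mathbb Rf+\mathbb R$. Put $U_s=P_{T-s}h$ and $G(s)=E_s|\nabla U_s|^2$. For $0\le s\le s'\le T$:*

* *(a) $E_s|\nabla U_s|\ge|\nabla U_0|(x)$;*
* *(b) $G(s')-G(s)\ge\int_s^{s'}E_\tau|\nabla^2U_\tau|^2\,d\tau$;*
* *(c) $E_s\phi(U_s)=\phi(U_0(x))+\int_0^sE_\tau\big[\phi''(U_\tau)|\nabla U_\tau|^2\big]d\tau$ for smooth $\phi$ with $\phi''$ bounded.*

*In particular,*
$$2T|\nabla P_Th|^2(x)\le\operatorname{Var}_{\nu_{x,T}}(h)=2\int_0^TG(s)\,ds\le2T\,E_T|\nabla h|^2.\tag{6}$$

*Proof.* The gradient bound gives (a), and also $|U|+|\nabla U|^2=O(1+f)$. The chain rule and Bochner's formula give
$$(\partial_s+L)\phi(U)=\phi''(U)|\nabla U|^2,\qquad(\partial_s+L)|\nabla U|^2\ge2|\nabla^2U|^2 .$$
For $w=\phi(U)$ and $w=|\nabla U|^2$, integrate the identity $\frac d{ds}E_s(\chi_rw)=E_s(\partial_s+L)(\chi_rw)$ and let $r\to\infty$. In the second case use
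$$2\langle\nabla\chi_r,\nabla w\rangle\ge-\chi_r|\nabla^2U|^2-C|\nabla U|^2/r.$$
All other error terms are $O((1+f)^2)$ and supported in $\{f\ge r\}$, so they vanish in the limit by (5). This proves (b) and (c). For (6), take $\phi(z)=z^2$ and use that $G$ is nondecreasing. ∎

Define the entropy
$$H_t(x)=E_t\log K_t(x,\cdot)+\tfrac n2\log(4\pi et).$$
The normalization makes it vanish for the Euclidean heat kernel.

**Lemma 2.** *For $0<t\le1$ and $x,y\in M$:*

* *(i) $0\le H_t(x)\le C$;*
* *(ii) $E_t|\nabla\log K_t(x,\cdot)|^2\le n/t$;*
* *(iii) $K_t(x,y)\le Ct^{-n/2}$;*
* *(iv) $K_t(x,x)\le Ct^{-n/2}e^{-tf(x)/10}$.*

These bounds are known [LW1, LW2, WW]. A direct proof, using only the material above, is given in §6.

## 3. The Fisher deficit is small on average

Define
$$D_t(x)=n-2t\int|\nabla_x\log K_t(x,y)|^2\,d\nu_{x,t}(y).$$
Let $e_1,\dots,e_n$ be an orthonormal basis of $T_xM$, and let $\partial_i$ denote the derivative in $x$ along $e_i$. For $h\in C_c^\infty(M)$ we have $\partial_iP_th(x)=E_t[h\,\partial_i\log K_t]$. Duality in $L^2(\nu_{x,t})$ therefore gives
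$$D_t(x)=\sum_{i=1}^n\Big(1-\sup_{0\ne h\in C_c^\infty}\frac{2t\,(\partial_iP_th(x))^2}{E_th^2}\Big).\tag{7}$$
By (6), every summand is nonnegative.

**Lemma 3.** *There is a constant $C$ such that, for all $0<a<1$,*
$$\int_0^1\Big(\int_MD_t\,dm_a\Big)\frac{dt}t\le C .$$

*Proof.* For fixed $y$,
$$(\partial_t-L_x)(K\log K)=-K|\nabla_x\log K|^2 .$$
Let $0\le w\in C_c^\infty(M)$. Integrate against $w(x)\,d\mu(x)\,dt$ over $M\times[\varepsilon,1]$, move $L$ onto $w$, and then integrate against $dv(y)$. Fubini's theorem applies because $|p\log p|\le1+p^2$, so that
$$\int|K\log K|\,dv(y)\le\mu(M)+p_{2t}(x,x)+P_tf(x),$$
which is locally bounded in $(x,t)$. Using Lemma 2(i), we obtain
$$\int_\varepsilon^1\!\!\int\frac{D_t}{2t}\,w\,d\mu\,dt=\int(H_1-H_\varepsilon)\,w\,d\mu-\int_\varepsilon^1\!\!\int H_t\,Lw\,d\mu\,dt\le C\int(w+|Lw|)\,d\mu .$$
Take $w=\chi_re^{(1-a)f}$, and let $r\to\infty$ and $\varepsilon\to0$. By dominated convergence, (1) and (2), the last integral tends to a limit that is at most $(1+n)\Theta(a)$. Divide by $\Theta(a)$. ∎

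## 4. A small deficit forces a Gaussian kernel

**Proposition 4.** *Suppose that $t_j\to0$, $T_j\ge2t_j$ and $x_j\in M$ satisfy*
$$D_{T_j}(x_j)\to0,\qquad t_jR(x_j)\to0,\qquad t_jf(x_j)\to b<\infty .$$
*Then $(4\pi t_j)^{n/2}K_{t_j}(x_j,x_j)\to e^{-b/4}$.*

*Proof.* We may pass to subsequences, and we drop the index $j$. Replace $g$ by $g/t$ and divide time by $t$, keeping the functions $f$ and $R$ unchanged. Lemma 1, Lemma 2(i)–(iii), (4) and (7) are invariant under this scaling. Now $T\ge2$ and $|\nabla f|^2=t(f-R)$, and we must show that $K_1(x,x)\to(4\pi)^{-n/2}e^{-b/4}$. Identify $T_xM$ isometrically with $\mathbb R^n$.

**Step 1: almost linear functions.** Call a sequence of solutions $U$, as in Lemma 1, *almost linear with slope* $\xi\in\mathbb R^n$ if
$$U_0(x)=0,\qquad\nabla U_0(x)\to\xi,\qquad G(1)-G(0)\to0 .$$
The quantity $G(1)-G(0)$ is a nonnegative quadratic form in $U$. So these sequences form a vector space, on which the slope is linear.

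For $0\le s\le1$, Lemma 1(a) and (b) give
$$E_s\big(|\nabla U_s|-|\nabla U_0|(x)\big)^2\le G(s)-G(0)\le G(1)-G(0).$$
Hence an almost linear sequence satisfies
$$\sup_{0\le s\le1}E_s\big||\nabla U_s|^2-|\xi|^2\big|\to0,\qquad\int_0^1E_s|\nabla^2U_s|^2\,ds\to0.\tag{8}$$
Apply Lemma 1(c) with $\phi(z)=z^2$ and $\phi(z)=e^{iz}$. In the second case it says that $c(s)=E_se^{iU_s}$ satisfies $c(0)=1$ and $c'=-|\xi|^2c+o(1)$, uniformly on $[0,1]$. We obtain
$$E_sU_s^2\to2s|\xi|^2,\qquad E_se^{iU_s}\to e^{-s|\xi|^2}.\tag{9}$$

We next construct an almost linear sequence $u^i$ with slope $e_i$. Since $D_T(x)\to0$, (7) provides $h\in C_c^\infty(M)$ with $\partial_iP_Th(x)=1$ and $E_Th^2\le2T(1+o(1))$. Put $u^i_s=P_{T-s}h-P_Th(x)$. Its function $G$ is nondecreasing and at least $1$. As $T\ge2$, (6) gives
$$0\le G(1)-1\le\frac2T\int_0^T(G-1)\,ds\to0 .$$
Thus $G(0)$ and $G(1)$ tend to $1$, and $\nabla u^i_0(x)\to e_i$. Write $u_s=(u_s^1,\dots,u_s^n):M\to\mathbb R^n$.

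The potential supplies one more solution,
$$W_s=e^{ts}\big(f-\tfrac n2\big)-\big(f(x)-\tfrac n2\big).$$
For this solution, $G(0)=t(f-R)(x)\to b$ and $G(1)\le te^{2t}(f(x)+\frac n2)\to b$. So along a subsequence $W$ is almost linear, with a slope $\zeta$ satisfying $|\zeta|^2=b$. Then $W-\zeta\cdot u$ has slope $0$. Moreover
$$f-f(x)=e^{-ts}W_s-(1-e^{-ts})\big(f(x)-\tfrac n2\big),$$
so (9) gives
$$E_s\big(f-f(x)-\zeta\cdot u_s+sb\big)^2\to0.\tag{10}$$

By (8), after passing to a further subsequence, $E_s|\nabla^2u_s|^2\to0$ for almost every $s\in(0,1)$. Fix such an $s$; constants may now depend on it. Abbreviate $u=u_s$, $\nu=\nu_{x,s}$, $E=E_s$ and $K=K_s(x,\cdot)$, and put
$$\gamma(z)=(4\pi s)^{-n/2}e^{-|z|^2/4s},\qquad A=\big(\langle\nabla u^i,\nabla u^k\rangle\big)_{i,k}.$$
Apply (8) and (9) to $\xi\cdot u$ for each $\xi$. Polarization and Lévy's continuity theorem give
$$E|A-I|\to0,\qquad u_*\nu\to\gamma\,dz\ \text{ weakly},\qquad E|u|^2\to2ns.\tag{11}$$

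**Step 2: the upper bound.** Put $q=\log(K/\gamma(u))$. We claim that $q_+\to0$ in $\nu$-probability.

Fix a smooth function $\psi_0$ with values in $[0,1]$, compactly supported in the positive definite matrices and equal to $1$ near $I$. Put $\psi=\psi_0(A)$. By the area formula, $u_*(\psi\nu)$ has the density
$$\rho(z)=\sum_{y:\ u(y)=z,\ \psi(y)>0}\frac{\psi K}{\sqrt{\det A}}(y).\tag{12}$$
By (11), $\rho\,dz\to\gamma\,dz$ weakly.

The vector fields $X_i=\psi\sum_k(A^{-1})_{ik}\nabla u^k$ satisfy
$$du(X_i)=\psi e_i,\qquad |X_i|\le C,\qquad |\operatorname{div}X_i|\le C|\nabla^2u|.$$
For $\varphi\in C_c^\infty(\mathbb R^n)$, integration by parts (justified by the cutoffs $\chi_r$) gives
$$\Big|\int\rho\,\frac{\partial\varphi}{\partial z_i}\,dz\Big|=\Big|\int(\varphi\circ u)\operatorname{div}(KX_i)\,dv\Big|\le C\|\varphi\|_\infty\,E\big(|\nabla\log K|+|\nabla^2u|\big).$$
The last expectation is bounded, by Lemma 2(ii) and the choice of $s$. So the sequence $\rho$ is bounded in $BV(\mathbb R^n)$, and hence precompact in $L^1_{\rm loc}$. Its only possible limit is $\gamma$. Since $\int\rho\le1=\int\gamma$, it follows that $\|\rho-\gamma\|_{L^1}\to0$. For each $\varepsilon>0$, therefore,
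$$(\psi\nu)\{\rho(u)>(1+\varepsilon)\gamma(u)\}=\int_{\{\rho>(1+\varepsilon)\gamma\}}\rho\,dz\le\frac{1+\varepsilon}\varepsilon\,\|\rho-\gamma\|_{L^1}\to0 .$$
The sum (12) is at least as large as any one of its terms. So $K\le\sqrt{\det A}\;\rho(u)$ wherever $\psi=1$. Since $A\to I$ in probability, the claim follows.

**Step 3: the upper bound is an asymptotic equality.** By (11), $|u|^2$ converges in law, and its mean converges to the mean of the limit. It is therefore uniformly integrable. Lemma 2(iii) gives $q_+\le C+|u|^2/4s$, so Step 2 implies $Eq_+\to0$. On the other hand,
$$Eq=H_s(x)-\frac n2+\frac{E|u|^2}{4s}=H_s(x)+o(1),$$
and $H_s(x)\ge0$. Hence $E|q|=2Eq_+-Eq\to0$.

**Step 4: the diagonal.** By (4), $K_{2s}(x,x)$ is the $\nu$-mean of
$$K_s(\cdot,x)=\gamma(u)\,e^{q+f-f(x)} .$$
This function is uniformly bounded, by Lemma 2(iii). By (10), (11) and Step 3, it converges in law to $\gamma(z)e^{\zeta\cdot z-sb}$, where $z$ has density $\gamma$. Thus
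$$K_{2s}(x,x)\to\int\gamma(z)^2e^{\zeta\cdot z-sb}\,dz=(8\pi s)^{-n/2}e^{s|\zeta|^2/2-sb}=(8\pi s)^{-n/2}e^{-sb/2}.$$
This holds for almost every $s\in(0,1)$. The left side is monotone in $s$ and the limit is continuous, so it also holds for $s=\frac12$. ∎

## 5. Proof of the theorem

Put $V=(f+\theta R)/4$, so that $f/4\le V\le f/2$. By Lemma 2(iv),
$$Z(t):=\int_MK_t(x,x)\,dv=\|P_{t/2}\|_{\rm HS}^2<\infty .$$
Hence the spectrum of $-L$ is discrete, and $Z(t)=\sum_ke^{-t\lambda_k}$, where the $\lambda_k$ are the eigenvalues.

**The heat trace.** We show that
$$Z(t)\sim(4\pi t)^{-n/2}\int_Me^{-tV}dv\qquad(t\to0).\tag{13}$$
Let $t<\frac12$ and $a=t/20$. By Lemma 3 there is $T\in[2t,1]$ with $\int D_T\,dm_a\le C/|\log2t|$. By (2), $\int R\,dm_a\le n$. So the nonnegative function $\delta_t=t+tR+D_T$ satisfies $\int\delta_t\,dm_a\to0$.

Consider the weighted error
$$Q_t(x)=e^{af(x)}\big|(4\pi t)^{n/2}K_t(x,x)-e^{-tV(x)}\big| .$$
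Lemma 2(iv) gives $Q_t\le Ce^{-tf/20}$.

If $\delta_{t_j}(x_j)\to0$, then $Q_{t_j}(x_j)\to0$. Indeed, we may assume that $t_jf(x_j)\to b\in[0,\infty]$. Proposition 4 applies if $b<\infty$, and the bound just stated applies if $b=\infty$.

So for each $\varepsilon>0$ there is $\eta>0$, independent of $t$, such that $Q_t\le\varepsilon$ wherever $\delta_t\le\eta$. Then $Q_t\le\varepsilon+C\delta_t/\eta$ everywhere. It follows that $\int Q_t\,dm_a\to0$, and therefore
$$(4\pi t)^{n/2}Z(t)=\int_Me^{-tV}dv+o\big(\Theta(t/20)\big).$$
By (3), $\Theta(t/20)\le C\Theta(t/2)\le C\int e^{-tV}dv$. This proves (13).

**The counting function.** We use Karamata's argument, with (3) in place of regular variation (compare [DY]). Recall the continuity theorem for measures on $[0,\infty)$ [F, XIII.1, Theorem 2a]. If their Laplace transforms converge for all $s>0$, then the measures converge vaguely to a measure with the limiting transform. Conversely, vague convergence implies convergence of the transforms, provided these are bounded for each $s>0$.

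Put $c_n=(2\pi)^{-n}\omega_n$ and
$$N_1(\lambda)=N(\lambda-\tfrac n4),\qquad N_2(\lambda)=c_n\int_M(\lambda-V)_+^{n/2}dv .$$
We must show that $N_1\sim N_2$. Their Laplace–Stieltjes transforms are $e^{-nt/4}Z(t)$ and $(4\pi t)^{-n/2}\int e^{-tV}dv$. These are asymptotically equal by (13).

Take any sequence $t_j\to0$, and let $\sigma_j$ be the image of $dv/\Theta(t_j)$ under the function $t_jV$. Its Laplace transform satisfies
$$\frac{\Theta(st_j/2)}{\Theta(t_j)}\le\hat\sigma_j(s)\le\frac{\Theta(st_j/4)}{\Theta(t_j)} .$$
By (3), this is bounded for each $s>0$. So along a subsequence $\sigma_j\to\sigma$ vaguely and $\hat\sigma_j\to\hat\sigma$. Also by (3), $\hat\sigma(s)\ge(2/s)^{n/2}$ for $s\ge2$. This rules out exponential decay of $\hat\sigma$, so $\sigma([0,1))>0$.

For $k=1,2$, the Laplace–Stieltjes transform of $\tau\mapsto t_j^{n/2}N_k(\tau/t_j)/\Theta(t_j)$ converges to $(4\pi s)^{-n/2}\hat\sigma(s)$. This is the transform of the continuous function
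$$\Psi(\tau)=c_n\int(\tau-\tau')_+^{n/2}\,d\sigma(\tau').$$
Hence $t_j^{n/2}N_k(1/t_j)/\Theta(t_j)\to\Psi(1)>0$ for both $k$. Thus every sequence $t_j\to0$ has a subsequence along which $N_1(1/t_j)/N_2(1/t_j)\to1$. This proves the theorem. ∎

## 6. Proof of Lemma 2

The first computation is a static form of Perelman's entropy monotonicity [P]; compare [LL, WW]. The idea of deducing a pointwise bound from an entropy bound comes from [B1].

**A Riccati inequality.** Fix $x$ and put $p=p_t(x,\cdot)$ and $\ell=\log p$. Define
$$S=E_t\ell,\qquad J=E_t|\nabla\ell|^2,\qquad F=E_tf-\tfrac n2=e^{-t}\big(f(x)-\tfrac n2\big),\qquad Y=J-F .$$
The chain rule and Bochner's formula give
$$(\partial_t-L)(p\ell)=-p|\nabla\ell|^2,\qquad(\partial_t-L)(p|\nabla\ell|^2)=-p|\nabla\ell|^2-2p|\nabla^2\ell|^2 .$$
Integrate these against $\chi_r\,d\mu\,dt$ over a compact interval of positive times, move $L$ onto $\chi_r$, and let $r\to\infty$. The right sides converge monotonically. In the first identity the term containing $L\chi_r$ tends to zero, because $|p\ell|\le1+p^2$. This shows that $J$ is locally integrable, so the corresponding term in the second identity also tends to zero. Hence $S$ and $J$ are locally absolutely continuous, with
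$$S'=-J,\qquad J'=-J-2E_t|\nabla^2\ell|^2 .$$

Next, $E_t\langle\nabla f,\nabla\ell\rangle=-\int p\,Lf\,d\mu=F$. Integrating the identity $p\Delta\ell=Lp+\langle\nabla f,\nabla p\rangle-p|\nabla\ell|^2$ therefore gives $E_t\Delta\ell=-Y$. Since $|\nabla^2\ell|^2\ge(\Delta\ell)^2/n$ and $F'=-F$, we obtain
$$Y'\le-Y-\tfrac2nY^2 .$$
Comparison with the exact solution that blows up at $t=0$ yields
$$Y\le\frac n{2(e^t-1)}\le\frac n{2t}.\tag{14}$$

**Proof of (ii).** For $t\le1$,
$$E_t|\nabla\ell-\nabla f|^2\le J-2F+E_tf=Y+\tfrac n2\le\tfrac nt .$$

**Proof of (i).** We have $H_t=S-F+\frac n2\log(4\pi t)$ and $(S-F)'=-Y$. By (14), $H_t$ is nondecreasing. So it suffices to bound $H_1$ from above and to show that $\lim_{t\to0}H_t\ge0$.

As $t\to\infty$, $F\to0$, and $p\to1/\mu(M)$ in $L^2(\mu)$ by the spectral theorem. Jensen's inequality gives $S\le\log\int p^2d\mu$. Integrating (14) over $[1,\infty)$ now gives
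$$(S-F)(1)\le-\log\mu(M)+\int_1^\infty\frac{n\,dt}{2(e^t-1)},$$
a bound independent of $x$.

For the lower bound, choose a smooth $\varphi$ that equals $d(x,\cdot)^2$ near $x$, is positive away from $x$, and is constant outside a compact set. Jensen's inequality gives
$$S\ge-\frac{E_t\varphi}{4t}-\log\int e^{-\varphi/4t}d\mu .$$
As $t\to0$, we have $E_t\varphi/t\to L\varphi(x)=2n$ and $\int e^{-\varphi/4t}d\mu\sim(4\pi t)^{n/2}e^{-f(x)}$. Also $F\to f(x)-\frac n2$. Hence $\lim_{t\to0}H_t\ge0$.

**Proof of (iii).** Fix $y$ and let
$$\Lambda=\sup\{t^{n/2}K_t(x,y):x\in M,\ 0<t\le1\}.$$
The solutions $p_t(x,\cdot)$ all have $\mu$-integral $1$. So $\Lambda$ is finite, by the local parabolic mean value inequality at scale $\sqrt t$ in a fixed chart around $y$. We now bound $\Lambda$ independently of $y$.

The variance bound in (6) extends to $h=\log K_t(x,\cdot)$ by truncation and the cutoffs $\chi_r$. By (i) and (ii), the function $\log(t^{n/2}K_t(x,\cdot))$ therefore has $\nu_{x,t}$-mean at most $C$ and variance at most $2n$. Chebyshev's inequality gives a constant $C_1$, independent of $x$ and $t\le1$, such that
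$$\nu_{x,t}\{z:\ t^{n/2}K_t(x,z)>C_1\}\le2^{-n/2-1}.$$
By (5), $\int K_t(z,y)\,dv(z)=e^{-f(y)}P_te^f(y)\le e^{n/2}$. Splitting the next integral over the set above and its complement, we get
$$(2t)^{n/2}K_{2t}(x,y)=(2t)^{n/2}\int K_t(x,z)K_t(z,y)\,dv(z)\le\frac\Lambda2+(2e)^{n/2}C_1 .$$
Taking the supremum over $x$ and $t\le\frac12$ gives $\Lambda\le2(2e)^{n/2}C_1$.

**Proof of (iv).** By (4) and (iii),
$$K_t(y,x)=\sqrt{K_t(x,y)K_t(y,x)}\;e^{(f(y)-f(x))/2}\le Ct^{-n/2}e^{(f(y)-f(x))/2}.$$
Now (4) and (5) give $K_{2t}(x,x)\le Ct^{-n/2}e^{-tf(x)/5}$. ∎

## References

[B1] R. Bamler, *Entropy and heat kernel bounds on a Ricci flow background*, arXiv:2008.07093.

[B2] R. Bamler, *Compactness theory of the space of super Ricci flows*, Invent. Math. 233 (2023), 1121–1277.

[B3] R. Bamler, *Structure theory of non-collapsed limits of Ricci flows*, arXiv:2009.03243.

[BC] V. Bally and L. Caramellino, *On the distance between probability density functions*, arXiv:1311.7555.

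[BDY] M. Braverman, X. Dai and J. Yan, *The classical Weyl law for Schrödinger operators on complete Riemannian manifolds*, arXiv:2605.07200.

[BGL] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.

[C] B.-L. Chen, *Strong uniqueness of the Ricci flow*, J. Differential Geom. 82 (2009), 363–382.

[ChZ] X. Cheng and D. Zhou, *Eigenvalues of the drifted Laplacian on complete metric measure spaces*, Commun. Contemp. Math. 19 (2017), 1650001.

[CK] B. Chow and R. Koirala, *The Fisher metric of the Ricci flow heat kernel*, arXiv:2608.14478.

[Co] T. Colding, *Ricci curvature and volume convergence*, Ann. of Math. 145 (1997), 477–501.

[CZ] H.-D. Cao and D. Zhou, *On complete gradient shrinking Ricci solitons*, J. Differential Geom. 85 (2010), 175–185.

[DY] X. Dai and J. Yan, *Weyl law for Schrödinger operators on noncompact manifolds, heat kernel, and Karamata–Hardy–Littlewood theorem*, arXiv:2504.15551.

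[F] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[Ge] J. Ge, *Heat kernel geometry and Gromov's volume growth conjecture*, arXiv:2608.13553.

[Gr] A. Grigor'yan, *Heat Kernel and Analysis on Manifolds*, AMS/International Press, 2009.

[He] F. He, *Spectral bounds for $f$-Laplace-type operators with applications to Betti numbers on gradient Ricci shrinkers*, arXiv:2607.21959.

[HN] H.-J. Hein and A. Naber, *New logarithmic Sobolev inequalities and an ε-regularity theorem for the Ricci flow*, Comm. Pure Appl. Math. 67 (2014), 1543–1561.

[LL] S. Li and X.-D. Li, *On the Shannon entropy power on Riemannian manifolds and Ricci flow*, arXiv:2001.00410.

[LW1] Y. Li and B. Wang, *Heat kernel on Ricci shrinkers*, Calc. Var. Partial Differential Equations 59 (2020), Paper 194.

[LW2] Y. Li and B. Wang, *Heat kernel on Ricci shrinkers (II)*, Acta Math. Sci. Ser. B 44 (2024), 1639–1695.

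[P] G. Perelman, *The entropy formula for the Ricci flow and its geometric applications*, arXiv:math/0211159.

[WW] B. Wang and J. Wang, *Heat kernel on Ricci shrinker metric measure spaces*, arXiv:2609.18594.

[Y] J. Yan, *The Weyl law meets large-scale regularity on Ricci shrinkers*, arXiv:2609.08206.
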